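\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Span}{Span}
\newcommand{\Char}{\operatorname{char}^*}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\varpi}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Zii}{Z_{\ii}}
\newcommand{\Qii}{Z_{\ii}^{\mathrm{quo}}}
\newcommand{\Fii}{Z_{\ii}^{\mathrm{fib}}}
\newcommand{\Oii}{Z_{\ii}^{\mathrm{orb}}}
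\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\ $\bullet$\par\medskip}

\title{Bott-Samelson Varieties and Weyl Modules:\\
Short Proofs of Magyar's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\small\noindent
Magyar showed that the Bott-Samelson variety of a reduced word, for any
reductive group, is the closure of a $B$-orbit in a product of
generalized Grassmannians. We prove this by deleting repeated
coordinates and writing down one element of $B$.

For $GL(n)$ he deduced a Borel-Weil theorem, a Demazure character
formula for generalized Schur modules, and the theorem of
Kra\'skiewicz and Pragacz on Schubert polynomials. That deduction rests
on a vanishing theorem proved by Frobenius splitting. We replace it by
a commutation rule for Demazure operators, a leading-term argument and
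the cohomology of $\PP^1$. The vanishing theorem comes out as a
consequence, in every characteristic.}

\vspace{1em}
\noindent{\large\bf Introduction}
\\[1em]
A word $\ii=(i_1,\ldots,i_l)$ in the simple reflections of a reductive
group $G$ determines a tower of $\PP^1$-bundles, the Bott-Samelson
variety $\Zii$ \cite{BS}, \cite{Dem}. The central theorem of Magyar's
paper \cite[Thm 1]{M} says that for reduced $\ii$ this tower is an
orbit closure:
$$
\Zii\ \cong\ \overline{B\cdot(s_{i_1}\Ph_{i_1},\,
s_{i_1}s_{i_2}\Ph_{i_2},\,\ldots)}\ \subset\
G/\Ph_{i_1}\times\cdots\times G/\Ph_{i_l},
$$
where the $\Ph_j$ are the maximal parabolics. For $GL(n)$ he goes on to
identify sections of line bundles with products of minors, and to
compute the characters of the resulting modules. We give simpler proofs
of the theorem and of these applications.

First, we prove the isomorphism theorem. The proof in \cite{M} checks
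injectivity on points, then injectivity on tangent vectors by way of
Borel's fixed point theorem, and then bounds the dimension of a
stabilizer. We need none of these steps. A point of $\Zii$ is a chain
of flags, each differing from the last in one component, and Magyar's
map merely forgets the repeated components. The orbit is dense because
we can name the element of $B$ that reaches a general point. The two
ingredients are familiar. The picture of changing one component at a
time appears for $GL(n)$ in \cite[\S3.3]{M}, and for other groups in
\cite[\S9]{KLLPW}; see also \cite[\S3.2]{Pe}. The root coordinates on
the open cell are classical, and are given after the theorem in
\cite[\S1.3]{M}. Our point is that they make up the whole proof.

Secondly, we treat the character formula and the Borel-Weil theorem,
where the saving is much larger. The proofs in \cite{M} invoke a
vanishing theorem of van der Kallen and Inamdar \cite{MNW}, based on
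the work of Mathieu \cite{Mat} and Polo \cite{Po}. The standard
monomial basis of Lakshmibai and Magyar \cite{LM} also takes vanishing
as an input, and its generalization \cite{LLM} uses the path model and
quantum groups. We use no Frobenius splitting, good filtrations,
tableaux or root operators, and we assume neither the normality of
Schubert varieties nor the classical Demazure formula. The idea is to
prove a stronger statement by induction: for each module $S$ that
arises, and for \emph{every} permutation $w$, the character of
$\Span(BwS)$ is obtained from that of $S$ by the Demazure operator
$\Lam_w$. This property survives the addition of one column to a
diagram (Proposition \ref{key}).

Here too the tools have a history. Lemma \ref{commute} is a weak form,
for fundamental weights, of the Pieri-Chevalley formula of
Fulton-Lascoux \cite{FL} and Pittie-Ram \cite{PR}. Lemma \ref{line} is
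Demazure's rank-one calculation \cite{Dem}. Bounding a module from
below by leading terms is the basic method of standard monomial theory,
which Littelmann and Seshadri \cite{LS} connected with the
Pieri-Chevalley formula. Proposition \ref{key} is a numerical
counterpart of Polo's theorem on excellent filtrations \cite{Po}. What
is new, to our knowledge, is the short induction that combines them.
We prove all three statements in full.

Thirdly, we derive the theorem of Kra\'skiewicz and Pragacz \cite{KP},
following the first-ascent argument of Magyar, Reiner and Shimozono
\cite[\S5]{M}. Anderson \cite{An} has recently given a different proof
of that theorem, by a recursion that applies to a different class of
diagrams.

We work over an algebraically closed field $\KK$ of any
characteristic, and indicate in remarks how to pass to $\ZZ$. For
standard facts on reductive groups see \cite{J}.

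{\bf Note.} Section 1 is a complete proof of the main theorem. The
later sections reprove Theorems 7 and 15 and Propositions 9 and 11 of
\cite{M}. We claim rational singularities only in characteristic zero.
We do not treat the desingularizations of \cite[\S2]{M}, which we do
not need, or the vanishing theorem for groups other than $GL(n)$ stated
in the appendix of \cite{M}.
\\[1em]
{\small{\bf Contents.}
{\bf 1.} Bott-Samelson varieties \
{\bf 1.1} Three constructions \
{\bf 1.2} Isomorphism theorem \ \
{\bf 2.} Configuration varieties for $GL(n)$ \ \
{\bf 3.} Schur and Weyl modules \
{\bf 3.1} Definitions \
{\bf 3.2} Adding a column \
{\bf 3.3} Demazure's character formula \
{\bf 3.4} Borel-Weil theory \ \
{\bf 4.} Schubert polynomials \ \
References}

\section{Bott-Samelson varieties}

\subsection{Three constructions}

Let $G\supset B\supset T$ be a connected reductive group, a Borel
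subgroup and a maximal torus. Write $\alpha_1,\ldots,\alpha_r$ for the
simple roots and $U_\alpha$ for the root subgroups, and fix
representatives $s_i\in G$ of the simple reflections. Let
$P_i=B\cup Bs_iB$, and let $\Ph_j$ be the maximal parabolic containing
$B$ and all $P_i$ with $i\neq j$. We use three textbook facts.
\begin{itemize}
\item[(F1)] $Bs_iB=U_{\alpha_i}s_iB=Bs_iU_{\alpha_i}$ is dense in
$P_i$, and $P_i/B\cong\PP^1$.
\item[(F2)] The natural map $G/B\to\prod_jG/\Ph_j$ is a closed
embedding, since $G/B$ is projective and $B=\bigcap_j\Ph_j$ as group
schemes. For $GL(n)$, this is the usual description of a flag as a list
of subspaces.
\item[(F3)] If $(j_1,\ldots,j_p)$ is a reduced word, then
$s_{j_1}\cdots s_{j_{p-1}}(\alpha_{j_p})$ is a positive root.
\end{itemize}

Given a word $\ii=(i_1,\ldots,i_l)$, put $\sigma_0=e$,
$\sigma_k=s_{i_1}\cdots s_{i_k}$, and
$\Gr(\ii)=\prod_kG/\Ph_{i_k}$. The three models to be compared are
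\begin{align*}
\Qii&=(P_{i_1}\times\cdots\times P_{i_l})/B^l,\\
\Fii&=eB\times_{G/P_{i_1}}G/B\times_{G/P_{i_2}}\cdots
\times_{G/P_{i_l}}G/B\ \subset\ (G/B)^{l+1},\\
\Oii&=\overline{B\cdot z_{\ii}}\ \subset\ \Gr(\ii),\qquad
z_{\ii}=(\sigma_1\Ph_{i_1},\ldots,\sigma_l\Ph_{i_l}).
\end{align*}
In the first, $(b_1,\ldots,b_l)$ sends $(p_1,\ldots,p_l)$ to
$(p_1b_1,\,b_1^{-1}p_2b_2,\,\ldots,\,b_{l-1}^{-1}p_lb_l)$. The quotient
is an iterated $\PP^1$-bundle, so it is smooth, irreducible and
projective. We write its points as $[p_1,\ldots,p_l]$. The group $B$
acts on $\Qii$ through $p_1$, and diagonally on the other two models.

\subsection{Isomorphism theorem}

\begin{thm}[Magyar]\label{iso}
For $[p_1,\ldots,p_l]\in\Qii$, put $h_k=p_1\cdots p_k$.\\
(i) The map $\phi[p_1,\ldots,p_l]=(eB,h_1B,\ldots,h_lB)$ is an
isomorphism of $B$-varieties $\Qii\to\Fii$.\\
(ii) The map $\psi[p_1,\ldots,p_l]=(h_1\Ph_{i_1},\ldots,h_l\Ph_{i_l})$
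is a $B$-equivariant closed embedding $\Qii\to\Gr(\ii)$. If $\ii$ is
reduced, its image is $\Oii$.
\end{thm}

\pf Equivariance is clear in both parts.

(i) As in \cite{M}, this is a change of variables. The automorphism
$(p_k)\mapsto(h_k)$ of $G^l$ turns the action of $B^l$ into
$h_k\mapsto h_kb_k$. It carries $\prod_kP_{i_k}$ onto the locus where
$h_{k-1}^{-1}h_k\in P_{i_k}$ for all $k$ (with $h_0=e$), which is the
inverse image of $\Fii$. Now divide by $B^l$.

(ii) By (F2), $\Fii$ is a closed subvariety of
$(\prod_jG/\Ph_j)^{l+1}$. Call the coordinates of this product
$y_{kj}\in G/\Ph_j$, for $0\leq k\leq l$. Since $P_{i_k}\subset\Ph_j$
for $j\neq i_k$, the variety $\Fii$ lies in the locus
$$
Y:\qquad y_{0j}=e\Ph_j\ \ \text{for all }j,\qquad
y_{kj}=y_{k-1,j}\ \ \text{for }j\neq i_k .
$$
These equations leave the $y_{k,i_k}$ free, and make every other
coordinate a constant or a copy of a free one. So projection to the
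free coordinates is an isomorphism $Y\cong\Gr(\ii)$, and $\psi$ is the
closed embedding $\Qii\cong\Fii\subset Y\cong\Gr(\ii)$.

Now let $\ii$ be reduced. By (F1), moving factors in $B$ to the right,
the points $q=[u_1s_{i_1},\ldots,u_ls_{i_l}]$ with
$u_k\in U_{\alpha_{i_k}}$ form the image of $\prod_kBs_{i_k}B$, which
is dense in $\Qii$. Given such a point, set
$$
b=u'_1\cdots u'_l,\qquad u'_m=\sigma_{m-1}u_m\sigma_{m-1}^{-1}.
$$
For $k<m$ we have $\sigma_k^{-1}u'_m\sigma_k\in B$, by (F3) for the
word $(i_{k+1},\ldots,i_m)$. Taking $k=0$ shows that $b\in B$, and for
general $k$ we get
$$
b\,\sigma_kB=u'_1\cdots u'_k\,\sigma_kB=u_1s_{i_1}\cdots u_ks_{i_k}B.
$$
Thus $\psi(q)=b\cdot z_{\ii}$. The closed $B$-stable set $\psi(\Qii)$
therefore contains $z_{\ii}$ and has a dense subset inside
$B\cdot z_{\ii}$, so it equals $\Oii$.\done

From now on we write $\Zii$ for $\Qii$.

\medskip\noindent
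{\bf Remark.} The proof applies as it stands to a split group over any
field or over $\ZZ$, with $\Oii$ defined as the scheme-theoretic image
of the orbit map. Indeed, (i) and the embedding are statements about
points with values in any ring, $(u_k)\mapsto b$ is a morphism, and
$(u_k)\mapsto q$ is a dominant morphism to the integral scheme
$\Qii$.\done

\section{Configuration varieties for $GL(n)$}

For the rest of the paper $G=GL(n)$, with $B$ upper triangular and $T$
diagonal. Permutations act by permutation matrices, $w_0$ is the
longest one, and $[j]=\{1,\ldots,j\}$. We have
$G/\Ph_j=\Gr(j,\KK^n)$.

Let $D$ be a family of nonempty subsets of $[n]$, and put
$\Gr(D)=\prod_{C\in D}\Gr(|C|,\KK^n)$. The coordinate subspaces
$\Span(e_c:c\in C)$ give a point $z_D\in\Gr(D)$. The
\emph{configuration variety} and its \emph{flagged} version are
$$
\FF_D=\overline{G\cdot z_D},\qquad \FF^B_D=\overline{B\cdot z_D}.
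$$
The \emph{full chamber family} of a reduced word $\ii$ is
$$
D_{\ii}^+=\{[1],\ldots,[n],C_1,\ldots,C_l\},\qquad C_k=\sigma_k[i_k].
$$
We have $\sigma_k[j]=\sigma_{k-1}[j]$ for $j\neq i_k$, while
$\sigma_k[i_k]$ comes from $\sigma_{k-1}[i_k]$ by increasing one
element. So the listed sets are distinct, and they are exactly the sets
$\sigma_k[j]$.

A family is \emph{strongly separated} if, for any two members $C,C'$,
one of the sets $C\setminus C'$, $C'\setminus C$ lies entirely below
the other. Leclerc and Zelevinsky \cite{LZ} showed that this holds if
and only if $D\subset D_{\ii}^+$ for some reduced $\ii$. As in
\cite{M}, we always use the hypothesis in this second form.

\begin{thm}[Magyar]\label{incl}
For reduced $\ii$, the variety $\Zii$ is isomorphic to the variety
$\II$ of all $(V_C)\in\Gr(D_{\ii}^+)$ such that $V_{[j]}=\KK^j$ for all
$j$, and $V_C\subset V_{C'}$ whenever $C\subset C'$.
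\end{thm}

\pf Drop the constant coordinates, so that $\II\subset\Gr(\ii)$. This
set is closed, $B$-stable and contains $z_{\ii}$, so it contains
$\Oii=\psi(\Zii)$. Conversely, a point of $\II$ gives flags
$F_k=(V_{\sigma_k[1]}\subset\cdots\subset V_{\sigma_k[n]})$. Here $F_0$
is standard, and $F_k$ agrees with $F_{k-1}$ outside dimension $i_k$.
So $(F_0,\ldots,F_l)\in\Fii$, and $\psi\phi^{-1}$ sends this chain to
the given point.\done

\section{Schur and Weyl modules}

\subsection{Definitions}

All modules are rational and finite-dimensional. We write
$\ch S\in\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$ for the character of a
$T$-module, and $\Char M=\ch M^*$. Inequalities between characters are
meant coefficient by coefficient. For $R\subset[n]$, let
$x^R=\prod_{a\in R}x_a$, and let $e_R\in\bigwedge^{|R|}\KK^n$ be the
standard basis vector of that weight. Put $\om_j=x^{[j]}$.

A family $D$ with multiplicities $\mm(C)\geq0$ determines a multiset
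$E=(D,\mm)$ of subsets, called \emph{columns}. Let $\Delta^R_C$ be the
minor of a generic matrix on rows $R$ and columns $C$. The
\emph{Weyl module} $M_E$ is the span of the products
$\prod_{C\in E}\Delta^{R_C}_C$, where a row set is chosen freely for
each factor. The \emph{flagged Weyl module} $M^B_E$ is its restriction
to upper triangular matrices. The groups act by left translation.

Put $e_E=\bigotimes_{C\in E}e_C$. Since $\Delta^R_C(g)$ is the
coefficient of $e_R$ in $ge_C$, these modules consist of the functions
$g\mapsto\xi(ge_E)$ on $G$ or on $B$, where $\xi$ runs over all linear
forms. Their duals, the \emph{Schur modules}, are therefore
\begin{equation}\label{dual}
(M_E)^*\cong\Span(Ge_E),\qquad (M^B_E)^*\cong S^B_E:=\Span(Be_E).
\end{equation}

Next we define two parallel families of operators. On characters, let
$$
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\Lam_if=\partial_i(x_if).
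$$
The $\Lam_i$ are idempotent and satisfy the braid relations, so we may
define $\Lam_w=\Lam_{j_1}\cdots\Lam_{j_p}$ using any reduced word for
$w$. The operator $\Lam_i$ has $s_i$-invariant values and commutes with
multiplication by $s_i$-invariants. Directly from the definition,
\begin{equation}\label{leibniz}
\Lam_i(x_if)=x_if+x_{i+1}\Lam_if,\qquad \Lam_i(x_{i+1})=0 .
\end{equation}

For a $B$-submodule $S$ of a $G$-module $V$, let
$$
\Gam_wS=\Span(BwS)=\Span(\overline{BwB}\,S)\subset V,\qquad
\Gam_i=\Gam_{s_i}.
$$
The two spans agree because linear subspaces are closed. In particular
$\Gam_iS=\Span(P_iS)$, $\Gam_{w_0}S=\Span(GS)$, and
$\Gam_vS\subset\Gam_wS$ when $v\leq w$ in the Bruhat order.

Let $s_i*w$ be the longer of $w$ and $s_iw$, and define $w*s_i$
likewise. The product rule
$P_i\,\overline{BwB}=\overline{B(s_i*w)B}$ and its mirror image show
that the $\Gam$'s compose as the $\Lam$'s do:
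\begin{equation}\label{hecke}
\begin{aligned}
\Gam_i\Gam_w&=\Gam_{s_i*w},&\qquad \Gam_w\Gam_i&=\Gam_{w*s_i},\\
\Lam_i\Lam_w&=\Lam_{s_i*w},&\qquad \Lam_w\Lam_i&=\Lam_{w*s_i}.
\end{aligned}
\end{equation}

\subsection{Adding a column}

Call a $B$-submodule $S$ of a $G$-module $V$ \emph{tight} if
$$
\ch\Gam_wS=\Lam_w\ch S\qquad\text{for every permutation }w.
$$
The trivial module $S=V=\KK$ is tight, because $\Lam_i1=1$.

\begin{prop}\label{key}
If $S\subset V$ is tight, then so are $\Gam_iS\subset V$ and
$e_{[j]}\otimes S\subset\bigwedge^j\KK^n\otimes V$, for all $i$ and
$j$.
\end{prop}

We need two lemmas, one for a lower bound and one for an upper bound.

\begin{lem}\label{commute}
For each $w$ and $j$ there is a set $A$ of permutations $v\leq w$, with
the subsets $v[j]$ pairwise distinct, such that for all $f$
$$
\Lam_w(\om_jf)=\sum_{v\in A}x^{v[j]}\,\Lam_vf .
$$
\end{lem}

\pf For $w=e$, take $A=\{e\}$. To pass from $w$ to $s_iw>w$, apply
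$\Lam_i$ to each term $x^R\Lam_vf$, where $R=v[j]$. There are three
cases, computed by (\ref{leibniz}) and (\ref{hecke}).
\begin{itemize}
\item[(a)] $s_iR=R$. The term becomes $x^R\Lam_{s_i*v}f$.
\item[(b)] $i\in R$ and $i+1\notin R$. Then $v^{-1}(i)<v^{-1}(i+1)$, so
$s_iv>v$. The term becomes $x^R\Lam_vf+x^{s_iR}\Lam_{s_iv}f$.
\item[(c)] $i\notin R$ and $i+1\in R$. Then $s_iv<v$, so
$\Lam_vf=\Lam_i\Lam_vf$ is $s_i$-invariant. The term is $x_{i+1}$ times
an invariant, and becomes $0$.
\end{itemize}
Each resulting term has the form $x^{v'[j]}\Lam_{v'}f$, with
$v'\leq s_iw$ by the subword property. The subsets remain distinct,
since the new ones $s_iR$ are of type (c), and all the old ones of type
(c) have disappeared.\done

\begin{lem}\label{line}
Let $S$ be any $B$-submodule of a $G$-module $V$, and let $\EE$ be the
vector bundle $P_i\times^BS^*$ on $P_i/B\cong\PP^1$. Then $H^1(\EE)=0$
and
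$$
\ch\Gam_iS\ \leq\ \Char H^0(\EE)\ =\ \Lam_i\ch S .
$$
Equality holds exactly when the natural map $V^*\to H^0(\EE)$ is onto.
\end{lem}

\pf The natural map sends $\xi$ to the section
$p\mapsto(\xi\circ p)|_S$. Its kernel is the annihilator of $P_iS$, so
its image is $(\Gam_iS)^*$. This gives the inequality and the criterion
for equality. These sections generate $\EE$. Hence $\EE$ is a quotient
of a trivial bundle on $\PP^1$, and $H^1(\EE)=0$.

It remains to see that $\Char H^0-\Char H^1=\Lam_i\ch S$. This makes
sense for any $B$-module $S$, and both sides are additive in exact
sequences. So we may take $S$ to be a line, of weight $x^\lambda$. Put
$d=\lambda_i-\lambda_{i+1}$ and $t=x_{i+1}/x_i$, so that $\EE=\OO(d)$.
Its monomial sections have dual weights $x^\lambda t^a$, with $a\geq0$
on one standard chart, $a\leq d$ on the other, and $a\in\ZZ$ on the
overlap. Thus $H^0$ corresponds to $0\leq a\leq d$, and $H^1$ to
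$d<a<0$. The difference is
$x^\lambda(1-t^{d+1})/(1-t)=\Lam_ix^\lambda$.\done

\noindent{\bf Proof of Proposition.}
The first assertion follows from (\ref{hecke}):
$$
\ch\Gam_w\Gam_iS=\ch\Gam_{w*s_i}S=\Lam_w\Lam_i\ch S=\Lam_w\ch\Gam_iS.
$$

For the second, put $S'=e_{[j]}\otimes S$. List the $j$-element subsets
$R_1,R_2,\ldots$ of $[n]$ so that their sums weakly increase. An
element of $B$ then sends $e_{R_p}$ to a nonzero multiple of itself
plus earlier basis vectors. Filter $\bigwedge^j\KK^n\otimes V$ by the
submodules $V_p=\bigoplus_{q\leq p}e_{R_q}\otimes V$.

Fix $w$, and take $A$ from Lemma \ref{commute}. Let $v\in A$, with
$v[j]=R_p$. For $b\in B$ and $y\in S$, the vector
$bv(e_{[j]}\otimes y)$ lies in $\Gam_vS'\subset\Gam_wS'$, and
$$
bv(e_{[j]}\otimes y)\ \equiv\ c\,e_{R_p}\otimes bvy \pmod{V_{p-1}},
\qquad c\neq0 .
$$
So the image of $\Gam_wS'\cap V_p$ in $V_p/V_{p-1}$ contains
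$e_{R_p}\otimes\Gam_vS$. Different $v\in A$ give different $p$, and $S$
is tight. Therefore
\begin{equation}\label{lower}
\ch\Gam_wS'\ \geq\ \sum_{v\in A}x^{v[j]}\Lam_v\ch S
\ =\ \Lam_w(\om_j\ch S)\ =\ \Lam_w\ch S'.
\end{equation}
Equality holds for $w=e$. If it holds for $w$, and $s_iw>w$, then Lemma
\ref{line} applied to $\Gam_wS'$ gives
$$
\ch\Gam_{s_iw}S'\ \leq\ \Lam_i\ch\Gam_wS'\ =\ \Lam_{s_iw}\ch S'.
$$
By induction on length, (\ref{lower}) is always an equality.\done

\noindent{\bf Example.} For $n=3$ and $j=1$, the steps of Lemma
\ref{commute} give the operator identities
\begin{align*}
\Lam_1x_1&=x_1+x_2\Lam_1,\\
\Lam_2\Lam_1x_1&=x_1\Lam_2+x_2\Lam_1+x_3\Lam_2\Lam_1,\\
\Lam_1\Lam_2\Lam_1x_1&=x_1\Lam_2+x_2\Lam_1\Lam_2+x_3\Lam_1\Lam_2\Lam_1 .
\end{align*}
With $S=\KK e_{[2]}$, the last line describes a filtration of the
$G$-span of $e_{[1]}\otimes e_{[2]}$ whose pieces have dimensions
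$2+3+3=8$.\done

\subsection{Demazure's character formula}

Following \cite{M}, call a multiset $E$ \emph{$i$-free} if every column
that contains $i+1$ also contains $i$. Schur modules can be built up by
two rules:
\begin{equation}\label{rules}
S^B_{E\cup\{[j]\}}=e_{[j]}\otimes S^B_E,\qquad\qquad
S^B_{s_iE}=\Gam_iS^B_E\quad\text{if $E$ is $i$-free.}
\end{equation}
Here unions count multiplicity. The first rule holds because $B$
preserves the line through $e_{[j]}$. For the second, $U_{\alpha_i}$
fixes $e_E$, so (F1) gives $Bs_iBe_E=Bs_ie_E=\pm Be_{s_iE}$.

For any word $\ii$ and any $\mm=(m_1,\ldots,m_l)$ with $m_k\geq0$,
define
$$
S_{\ii,\mm}=\Gam_{i_1}\Bigl(e_{[i_1]}^{\otimes m_1}\otimes
\Gam_{i_2}\bigl(e_{[i_2]}^{\otimes m_2}\otimes\cdots
\Gam_{i_l}(\KK\,e_{[i_l]}^{\otimes m_l})\cdots\bigr)\Bigr)
$$
inside $V_{\ii,\mm}=\bigotimes_k(\bigwedge^{i_k}\KK^n)^{\otimes m_k}$.
By Proposition \ref{key}, every module met in this construction is
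tight. Hence
\begin{equation}\label{word}
\ch S_{\ii,\mm}=\Lam_{i_1}\om_{i_1}^{m_1}\cdots\Lam_{i_l}\om_{i_l}^{m_l},
\end{equation}
where each operator acts on everything to its right.

\begin{thm}[Magyar]\label{char}
Let $D\subset D_{\ii}^+$ with $\ii$ reduced. Let $E$ be a multiset of
members of $D$, containing $[j]$ with multiplicity $a_j$ and $C_k$ with
multiplicity $m_k$. Then
\begin{align*}
\Char M^B_E&=\om_1^{a_1}\cdots\om_n^{a_n}\,
\Lam_{i_1}\om_{i_1}^{m_1}\cdots\Lam_{i_l}\om_{i_l}^{m_l},\\
\Char M_E&=\Lam_{w_0}\Char M^B_E .
\end{align*}
\end{thm}

\pf Start from the empty multiset. For $k=l,l-1,\ldots,1$ in turn, add
$m_k$ copies of $[i_k]$ and then apply $s_{i_k}$. Finally add $a_j$
copies of each $[j]$. The result is $E$.

Just before $s_{i_k}$ is applied, each column has the form $v[i_p]$,
with $p\geq k$ and $v=s_{i_{k+1}}\cdots s_{i_p}$. Since $\ii$ is
reduced, $s_{i_k}v>v$, that is, $v^{-1}(i_k)<v^{-1}(i_k+1)$. So the
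multiset is $i_k$-free at that moment, and (\ref{rules}) gives
$$
S^B_E=e_{[1]}^{\otimes a_1}\otimes\cdots\otimes e_{[n]}^{\otimes a_n}
\otimes S_{\ii,\mm}.
$$
The first formula follows from (\ref{dual}) and (\ref{word}). The
second holds because $S^B_E$ is tight and
$(M_E)^*\cong\Gam_{w_0}S^B_E$.\done

\subsection{Borel-Weil theory}

On a product of Grassmannians, let $\OO(\mm)$ be the product of the
Pl\"ucker bundles raised to the powers $\mm$. Write $\LL_\mm$ for its
restriction to $\Zii\subset\Gr(\ii)$ or to a configuration variety.
Products of Pl\"ucker coordinates give a map
$\rho:V_{\ii,\mm}^*\to H^0(\Zii,\LL_\mm)$. Viewing sections as
functions on $\prod_kP_{i_k}$, we have
$$
\rho(\xi)(p_1,\ldots,p_l)=
\xi\Bigl(\bigotimes_k(p_1\cdots p_k\,e_{[i_k]})^{\otimes m_k}\Bigr).
$$
The tensors on the right span $S_{\ii,\mm}$, so the image of $\rho$ is
$S_{\ii,\mm}^*$.

\begin{thm}\label{vanish}
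For any word $\ii$, reduced or not, and any $\mm\geq0$, the map $\rho$
is onto and $H^q(\Zii,\LL_\mm)=0$ for $q>0$. In particular,
$\Char H^0(\Zii,\LL_\mm)$ is given by (\ref{word}).
\end{thm}

\pf We use induction on $l$, the case $l=0$ being trivial. Let $\ii'$
and $\mm'$ omit the first entry, and put
$S=e_{[i_1]}^{\otimes m_1}\otimes S_{\ii',\mm'}$. Consider the locally
trivial fibration
$$
f:\Zii=P_{i_1}\times^BZ_{\ii'}\to P_{i_1}/B.
$$
The sheaf $R^qf_*\LL_\mm$ is the bundle associated to the $B$-module
$(\KK e_{[i_1]}^{\otimes m_1})^*\otimes H^q(Z_{\ii'},\LL_{\mm'})$. By
induction this module is $0$ for $q>0$, and is $S^*$ for $q=0$. So
$H^q(\Zii,\LL_\mm)=H^q(\PP^1,\EE)$ with $\EE$ as in Lemma \ref{line},
and $\rho$ is the natural map of that lemma. Since $S$ is tight, the
lemma gives both assertions.\done

\begin{cor}[Magyar]\label{BW}
Let $D$ be strongly separated and $\mm\geq0$. Then
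$$
H^0(\FF_D,\LL_\mm)\cong M_{D,\mm},\qquad
H^0(\FF^B_D,\LL_\mm)\cong M^B_{D,\mm},
$$
and the higher cohomology vanishes. Both varieties are normal, and
projectively normal with respect to $\LL_\mm$. In characteristic zero
they have rational singularities.
\end{cor}

\pf Let $D\subset D_{\ii}^+$, and let $\FF$ be either variety.
Coordinates that are constant on $\FF$ only twist the group action by a
character, so we discard them. We claim that a coordinate projection
$\pi$ maps some Bott-Samelson variety $Z$ onto $\FF$.

For $\FF^B_D$, Theorem \ref{iso} lets us take $Z=\Zii$. For $\FF_D$,
take the word consisting of a reduced word for $w_0$, of length $N$,
followed by $\ii$. In a chain of flags $(F_0,\ldots,F_{N+l})\in Z$, the
flag $F_N=gB$ is arbitrary, and $(F_N,\ldots,F_{N+l})$ runs over
$g\Fii$. For $j<n$, the $j$-dimensional space of $F_N$ is the
coordinate at the last occurrence of $j$ among the first $N$ letters.
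So a coordinate projection maps $Z$ onto $G\cdot\FF^B_D$. This set is
therefore closed, and equals $\FF_D$.

For every $\mm\geq0$ on $D$, Theorem \ref{vanish} now shows that
$\pi^*\LL_\mm$ has no higher cohomology, and that its sections are
spanned by Pl\"ucker monomials pulled back from $\FF$. Take
$\mm=(d,\ldots,d)$ with $d$ large. By Serre's theorems and the Leray
spectral sequence, $R^q\pi_*\OO_Z\otimes\LL_\mm$ is globally generated
and its space of sections is $H^q(Z,\pi^*\LL_\mm)$. Hence
$R^q\pi_*\OO_Z=0$ for $q>0$, and the inclusion
$\OO_\FF\subset\pi_*\OO_Z$ is an equality.

It follows that $\FF$ is normal, and that
$H^q(\FF,\LL_\mm)=H^q(Z,\pi^*\LL_\mm)$ for all $q$ and $\mm$. So for
$\mm\geq0$ the higher cohomology vanishes and Pl\"ucker monomials span
$H^0(\FF,\LL_\mm)$, which also gives projective normality. Pulling back
along the dominant map $g\mapsto gz_D$ is injective on sections, and
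turns these monomials into the products of minors that span $M_{D,\mm}$
or $M^B_{D,\mm}$.

Finally, Kov\'acs \cite[Thm 1]{Ko} showed that in characteristic zero
$\FF$ has rational singularities whenever $Z$ does and
$\OO_\FF\to R\pi_*\OO_Z$ has a left inverse. Here $Z$ is smooth and the
map is an isomorphism.\done

\noindent{\bf Remark.} Theorems \ref{char} and \ref{vanish} also hold
over $\ZZ$. The integral Weyl modules are lattices in the complex ones,
so they have the same characters. The scheme $\Zii$ is smooth and
projective over $\ZZ$, and $\LL_\mm$ has no higher cohomology on any
geometric fiber. So it has none over $\ZZ$, and $H^0$ commutes with
base change. Then $\rho$ is onto because it is onto modulo every prime.
The descent to $\FF$ in Corollary \ref{BW} is unchanged.\done

\section{Schubert polynomials}

The Schubert polynomials are determined by
$\Sch(w_0)=\om_1\cdots\om_{n-1}$ and $\Sch(ws_i)=\partial_i\Sch(w)$ for
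$ws_i<w$. The \emph{inversion family} $I(w)$ is the multiset of columns
$$
C_j(w)=\{a<j: w(a)>w(j)\},\qquad j\in[n].
$$
Empty columns are harmless: we put $[0]=\emptyset$, $e_\emptyset=1$ and
$\om_0=1$. The proof below uses only Proposition \ref{key} and the
rules (\ref{rules}). It needs neither Borel-Weil theory nor the theorem
of Leclerc and Zelevinsky.

\begin{thm}[Kra\'skiewicz-Pragacz]
$\Char M^B_{I(w)}=\Sch(w)$.
\end{thm}

\pf We prove two statements together, by descending induction on the
length of $w$:
\begin{itemize}
\item[(a)] $S^B_E$ is tight for every multiset $E$ whose columns all
occur in $I(w)$;
\item[(b)] $\ch S^B_{I(w)}=\Sch(w)$.
\end{itemize}
For $w_0$ the columns are $[0],[1],\ldots,[n-1]$, and both statements
follow from the first rule in (\ref{rules}) and Proposition \ref{key}.

Given $u\neq w_0$, let $i$ be least with $u(i)<u(i+1)$, and put
$w=us_i>u$. Then $w(i+1)$ is smaller than $w(1),\ldots,w(i)$, so
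$$
C_{i+1}(w)=[i],\qquad C_i(u)=[i-1],\qquad
C_{i+1}(u)=C_i(w)\subset[i-1],
$$
while $C_j(u)=s_iC_j(w)$ for $j\neq i,i+1$. Thus there is a multiset
$I'$ with
$$
I(w)=I'\cup\{[i]\},\qquad I(u)=s_iI'\cup\{[i-1]\}.
$$
Moreover $I(w)$ is $i$-free, because $w(i)>w(i+1)$.

Any multiset of columns of $I(u)$ is therefore obtained from an
$i$-free multiset of columns of $I(w)$ by applying $s_i$ and adding
copies of $[i-1]$. So (a) passes from $w$ to $u$, by (\ref{rules}) and
Proposition \ref{key}. Since $S^B_{I'}$ is tight, we also get
$$
\ch S^B_{I(u)}=\om_{i-1}\Lam_i\ch S^B_{I'}
=\partial_i\bigl(\om_i\ch S^B_{I'}\bigr)=\partial_i\Sch(w)=\Sch(u).
$$
This proves (b), and the theorem follows from (\ref{dual}).\done

\end{document}
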